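# Global Unbiasing in Seeking of Time-Varying Extrema, with Exact Feasibility Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract**—Unbiased extremum seeking (uES) drives the input of an unknown map to its moving optimizer at a user-chosen asymptotic or exponential rate, or in prescribed time. The known designs are semi-global, must be matched to the flatness of the map, and come with sufficient conditions on the drift of the optimum. We present a sampled-data design that has the same orders of update rate and probing frequency, converges globally, and uses no information about the map or the drift. It tolerates a strictly larger set of drifts, and we prove that this set cannot be enlarged, endpoints included, by any deterministic seeker with the same orders of speed and sampling rate. In particular, a bounded probing frequency suffices for any exponential rate at every order of flatness. We also show that an arbitrarily small speed advantage over the optimizer permits exact tracking, and we extend semi-global unbiasing to every convex map with a unique minimizer.

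**Index Terms**—unbiased extremum seeking, time-varying optima, global convergence, prescribed-time control, performance limits

## I. Introduction

An extremum seeker is unbiased if its input converges to the optimizer itself and not merely to a neighborhood of it. Yilmaz, Diagne, and Krstic [1] obtained this property for moving optimizers of convex maps that grow like $|\theta-\theta^*|^{2\kappa}$. Their error decays like $1/\phi(t)$ for a user-chosen function $\phi$, with update rate proportional to $\phi^p$ and probing frequency proportional to $\phi^{p+1}$.

Their main result [1, Theorem 9] leaves three questions. It is semi-global and requires a base frequency above an unknown threshold: can convergence be global, with nothing to tune? Its exponents must satisfy inequalities involving $\kappa$: can one design serve every $\kappa$? Its conditions on the drift are sufficient: which conditions are necessary? This paper answers all three.

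### A. Unbiased convergence to fixed optima

Asymptotic convergence without a residual oscillation is achieved in [3], [4]. Exponential and prescribed-time unbiasing for strongly convex maps is introduced in [2], and a constructive analysis with delays is given in [5]. For flat maps, [6] obtains semi-global practical exponential convergence by exciting Lie brackets whose order is matched to the degree of the map. The cyclic sliding-mode search of [7] reaches a neighborhood of a fixed optimizer, globally when the Hessian is bounded. Nonsmooth maps are studied in [8].

### B. Tracking of time-varying optima

The law in [9] steers a speed-limited planar robot into a vicinity of a moving maximizer, and [10] proves semi-global practical tracking by high-frequency dither. Online optimization from function values is analyzed in [11], [12], and limits on tracking with gradient information are given in [13]. To our knowledge, [1] remains the strongest result on exact tracking at a prescribed rate, and no converse to it is known.

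### C. Methodology: Probing cycles and supervision

We retain the time dilation of [1] but replace its sinusoidal differential equation by a sampled-data law, in the tradition of [14]. The input moves in short straight steps, each in the direction whose latest measured slope is lowest. The direction sets and their cosine measure come from direct search [15], and the selection rule is a relative of the play-the-winner rule [16]. The rule is unaffected by a common offset in the slopes, so it cancels the linear part of the drift of the optimal value.

A supervisor enlarges the steps whenever the input travels persistently in one direction. This combines the idea behind Kesten's step-size rule [17] with the gain search of universal adaptive control [18]. The impossibility proof is a resisting-oracle argument in the sense of [19].

### D. Contributions

- Theorem 1 gives one design that converges globally for every order of flatness, under weaker assumptions on the map and the drift than in [1]. Table I compares the two results.
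- Theorem 2 shows that the drift conditions of Theorem 1 are necessary.
- Theorem 3 gives the exact threshold under a hard speed limit: the seeker only has to be faster than the optimizer.
- Theorem 4 removes all smoothness and growth assumptions from convex maps. This last result is semi-global and needs faster sampling.

### E. Organization

Section II introduces the rate functions and the probing cycle, and Section III states the problem. Sections IV–VII prove Theorems 1–4, and Section VIII concludes.

### F. Notation

The Euclidean norm is $|\cdot|$, and $e_i$ is the $i$th unit vector. We write $\operatorname{osc}_I\psi$ for the diameter of $\psi(I)$, and $A\asymp B$ if $A/B$ lies between two positive constants. Bounds on derivatives of locally Lipschitz functions are understood almost everywhere.

## II. Preliminaries

### A. Rate functions and dilated time

Fix $\lambda>0$ and $h\in\mathbb R$. Let $\phi$ solve
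$$\dot\phi=\lambda\phi^{1+h},\qquad \phi(t_0)=1,\tag{1}$$
on its maximal interval $[t_0,t_\infty)$. It grows polynomially for $h<0$ and exponentially for $h=0$. For $h>0$ it blows up at $t_\infty=t_0+1/(h\lambda)$. These are the three rate functions of [1].

Fix $q\ge0$ and set
$$f=q+h,\qquad p=f-1,\qquad \tau(t)=\int_{t_0}^t\phi^f .\tag{2}$$
The chirped designs of [1] have $q>0$, update rate of order $\phi^p$, and frequency of order $\phi^f$. Its constant-frequency designs correspond to $f=0$.

Since $d\log\phi/d\tau=\lambda\phi^{-q}\le\lambda$, the dilated time $\tau$ ranges over $[0,\infty)$. Moreover, an interval $[t,t']$ of $\tau$-length $\delta\le2$ satisfies
$$\phi(t')\le e^{\lambda\delta}\phi(t),\qquad t'-t\asymp\delta\,\phi(t)^{-f},\tag{3}$$
with constants depending only on $\lambda$ and $f$.

### B. The probing cycle

Let $U$ be a set of $N$ unit vectors in $\mathbb R^n$ and let $L$ be a positive integer. Define
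$$\gamma=\min_{|g|=1}\max_{u\in U}\langle g,u\rangle,\qquad \nu=N/L,\qquad \chi=\gamma-2\nu.\tag{4}$$
We always require $\chi>0$. For example, $U=\{\pm e_i\}$ and $L=\lceil8n^{3/2}\rceil$ give $\chi\ge1/(2\sqrt n)$. A fine set $U$ and a large $L$ bring $\chi$ as close to one as desired.

A *cycle of length $\ell$* on a time interval divides that interval into $L$ equal steps $[s_{i-1},s_i]$. On step $i$, the input $\theta$ moves at constant velocity by $au_i$, where $a=\ell/L$ and $u_i\in U$. The measured output $y$ gives the step the *score*
$$\hat\sigma_i=\big(y(s_i)-y(s_{i-1})\big)/a .$$
The first $N$ steps use each direction once. Every later step uses a direction whose most recent score is smallest, with ties broken in a fixed order.

**Lemma 1.** *Let $\sigma_1,\dots,\sigma_L$ be real numbers such that all $\hat\sigma_i-\sigma_i$ lie in an interval of length $B$. Let $\mu,\Lambda\ge0$. Suppose that $\sigma_i\le\Lambda$ for all $i$, and that for some $u^\circ\in U$ we have $\sigma_i\le-\mu$ whenever $u_i=u^\circ$. Then*
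$$\frac1L\sum_{i=1}^L\sigma_i\le B-(1-\nu)\mu+\nu\Lambda.\tag{5}$$

*Proof.* Call a step bad if its score exceeds every score that $u^\circ$ receives in the cycle. After a bad step in direction $u$, the latest score of $u$ stays above that of $u^\circ$, so $u$ is never selected again. Hence at most $N$ steps are bad.

Any other step $i$ has $\hat\sigma_i\le\hat\sigma_{i'}$ for some $i'$ with $u_{i'}=u^\circ$. Therefore $\sigma_i\le\sigma_{i'}+B\le B-\mu$. Summing over all steps gives (5). ∎

## III. Problem Statement

The measured output is
$$y(t)=J^*(t)+F(x(t)),\qquad x(t)=\theta(t)-\theta^*(t),\tag{6}$$
where the shape $F$, the optimizer $\theta^*$, and the optimal value $J^*$ are unknown. This makes explicit the model of [1], in which time enters through the optimizer and the optimal value. Remark 2 treats shapes that also vary.

**Assumption 1.** $F$ is $\mathcal C^1$ away from the origin. There are $m>1$, $\rho_1,\rho_2>0$, and a nondecreasing function $\varpi$ with $\varpi(0^+)=0$ such that, for $x\neq0$ and $|z-x|\le|x|/2$,
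$$\begin{gathered}\rho_1|x|^m\le F(x)\le\rho_2|x|^m,\qquad|\nabla F(x)|\ge\rho_1|x|^{m-1},\\ |\nabla F(z)-\nabla F(x)|\le\varpi\big(|z-x|/|x|\big)\,|\nabla F(x)|,\end{gathered}\tag{7}$$
and $F(0)=0$.

**Assumption 2.** $\theta^*$ and $J^*$ are locally Lipschitz and, for an unknown $M$,
$$|\dot\theta^*|\le M\phi^{c_1},\quad|\ddot\theta^*|\le M\phi^{c_2},\quad|\dot J^*|\le M\phi^{d_1},\quad|\ddot J^*|\le M\phi^{d_2}.\tag{8}$$
The value $c_2=\infty$ or $d_2=\infty$ means that the corresponding second derivative need not exist.

The maps of [1] satisfy Assumption 1 with $m=2\kappa$. Indeed, convexity gives the gradient bound, and the Hessian bound of [1] gives a linear $\varpi$. We require neither convexity nor a Hessian. The drifts of [1] satisfy Assumption 2 with $c_1=c_2=c$ and $d_1=d_2=d$.

A *seeker* is a deterministic causal rule that generates a locally Lipschitz input $\theta$ from samples of $y$, taken at instants of its choice. Causality has its usual meaning. If a second problem returns the same values at all points where the first was measured up to time $T$, then both produce the same input and sampling instants up to $T$.

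A seeker *tracks within budget* on a given problem if there is a $K$ such that
$$|x(t)|\le K/\phi(t),\qquad|\dot\theta(t)|\le K\phi(t)^p,\qquad t\in[t_0,t_\infty),\tag{9}$$
and consecutive samples are at least $1/K$ apart in $\tau$. The last requirement says that the sampling rate is $O(\phi^f)$, the order of the probing frequency in [1].

We will show that feasibility is governed by two conditions:
$$c_1\le p\quad\text{and}\quad\min\{c_1,\,c_2-f\}<p,\tag{C1}$$
$$\min\{d_1,\,d_2-f\}\le f-m.\tag{C2}$$

**Table I.** Comparison under the assumptions of [1], where $r$ is the gain exponent used there.

| | Designs of [1] | Theorem 1 |
|---|---|---|
| Convergence | semi-global, for $\omega>\omega^*$ | global, no threshold |
| Matching to flatness | $0\le2\kappa-r<q$ | none |
| Optimizer drift | $c<p-(2\kappa-r)$ | $c\le p$ if $f>0$; $c<p$ if $f\le0$ |
| Drift of the optimal value | $d<f-2\kappa$ | $d\le f+\max\{f,0\}-2\kappa$ |
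| Exponential rate with $f=0$ | only $\kappa=1$, with a gain condition | every $\kappa$ |

For example, take a quadratic map, an exponential rate, and a bounded update rate, so that $h=0$ and $q=1$. The conditions of [1] are then at best $c<0$ and $d<-1$, which force the optimum to come to rest. Ours are $c\le0$ and $d\le0$, which admit every optimum with bounded velocity and acceleration.

## IV. Global uES

### A. Progress over one cycle

Consider a cycle of length $\ell_k$ on $I_k=[t_k,t_{k+1}]$. Its speed is $v_k=\ell_k/|I_k|$. Put $x_k=x(t_k)$ and
$$w_k=\frac{\sup_{I_k}|\dot\theta^*|}{v_k},\qquad B_k=\frac{\operatorname{osc}_{I_k}\dot J^*}{v_k}.\tag{10}$$
Throughout the cycle, $|x(t)-x_k|\le(1+w_k)\ell_k$.

Let $\xi_i$ and $\beta_i$ be the means of $\dot\theta^*/v_k$ and $\dot J^*/v_k$ over step $i$. Then $|\xi_i|\le w_k$, and the $\beta_i$ lie in an interval of length $B_k$. On step $i$ the error $x$ changes by $a(u_i-\xi_i)$, and
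$$\hat\sigma_i=\Delta_i+\beta_i,\qquad\Delta_i:=\frac{F(x(s_i))-F(x(s_{i-1}))}{a}.\tag{11}$$
If $|\nabla F-g|\le\delta|g|$ on a ball containing the path of $x$, then
$$|\Delta_i-\langle g,u_i-\xi_i\rangle|\le\delta(1+w_k)|g|.\tag{12}$$

**Lemma 2.** *Let Assumption 1 hold, let $\varepsilon>0$, and write $W_k=F(x_k)^{1/m}$. There are $\alpha,C>0$, depending only on $\varepsilon$ and the data in (7), such that every cycle with $w_k\le\chi-4\varepsilon$ satisfies*
$$W_{k+1}\le\max\Big\{W_k-\alpha\ell_k,\ C\big(\ell_k+B_k^{1/(m-1)}\big)\Big\}.\tag{13}$$

*Proof.* Let $E=\ell_k+B_k^{1/(m-1)}$. Choose $C'\ge4$ with $\varpi(2/C')\le\varepsilon$ and $\rho_1(C')^{m-1}\ge1/\varepsilon$. Note that $w_k\le1$.

If $|x_k|<C'E$, then $W_{k+1}\le\rho_2^{1/m}(C'+2)E$, which is the second alternative in (13).

Otherwise let $g=\nabla F(x_k)$. Then $B_k\le\varepsilon|g|$, and (12) holds with $\delta=\varepsilon$. Choose $u^\circ\in U$ with $\langle g,u^\circ\rangle\le-\gamma|g|$. Lemma 1 applies with
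$$\sigma_i=\Delta_i,\qquad\mu=(\gamma-w_k-2\varepsilon)|g|,\qquad\Lambda=(1+w_k+2\varepsilon)|g|.$$
Since $(1-\nu)\mu-\nu\Lambda\ge(\chi-w_k-2\varepsilon)|g|\ge2\varepsilon|g|$, it gives
$$F(x_{k+1})\le F(x_k)-\varepsilon\ell_k|g|.$$
Concavity of $s\mapsto s^{1/m}$ and (7) now yield the first alternative, with $\alpha=\varepsilon\rho_1\rho_2^{1/m-1}/m$. ∎

### B. Design and analysis

Fix any $U$ and $L$ with $\chi>0$. For $b=0,1,\dots$, *block $b$* is the time interval on which $b\le\tau\le b+1$. It has an integer *level* $j_b$, starting from $j_0=1$.

A block of level $j$ is divided into $j$ intervals of $\tau$-length $1/j$. On each such interval $I_k$, the seeker runs a cycle of length
$$\ell_k=j!/\phi(t_k).$$
Let $S_b$ be the sum of these lengths, and let $D_b$ be the distance between the values of $\theta$ at the two ends of the block. The level is updated by
$$j_{b+1}=\begin{cases}j_b+1,&D_b>\chi S_b/2,\\ j_b,&\text{otherwise.}\end{cases}\tag{14}$$
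The design depends only on $n$, $\phi$, and $q$.

**Theorem 1.** *Consider the design (14) with any $\lambda>0$, $h\in\mathbb R$, and $q\ge0$. Let Assumptions 1 and 2 hold with (C1) and (C2). Then, from every initial condition, the level is bounded, the seeker tracks within budget, and*
$$0\le y(t)-J^*(t)\le K\phi(t)^{-m}.$$
*The constant $K$ depends only on the design parameters, the data in the two assumptions, and an upper bound on $|x(t_0)|$.*

*Proof.* All constants below have only the stated dependence. In particular, they do not depend on the block or its level.

**Step 1: Size of the drifts.** By (3), a cycle of level $j$ has $v_k\asymp j\,j!\,\phi(t_k)^p$. Using either the first or the second derivative in (8), we have on $I_k$
$$\operatorname{osc}\dot\theta^*=O\big(\phi^{\min\{c_1,c_2-f\}}\big),\qquad\operatorname{osc}\dot J^*=O\big(\phi^{\min\{d_1,d_2-f\}}\big).$$
Let $\eta=p-\min\{c_1,c_2-f\}>0$. From (C1), (C2), and $1/\phi(t_k)\le\ell_k$, we obtain
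$$w_k\le\frac{K_1}{j},\qquad\frac{\operatorname{osc}_{I_k}\dot\theta^*}{v_k}\le K_1\phi(t_k)^{-\eta},\qquad B_k\le\frac{K_1}{j}\,\ell_k^{m-1}.\tag{15}$$

Let $\bar x_b$ be the error at the start of block $b$, and let $\bar\ell_b$ be the length of its first cycle. With $K_2=1+K_1$, throughout the block
$$|x(t)-\bar x_b|\le K_2\,j_b\bar\ell_b,\qquad S_b\ge e^{-\lambda}j_b\bar\ell_b.\tag{16}$$
Define the scaled error
$$Y_b=|\bar x_b|/(j_b\bar\ell_b).$$

**Step 2: A large error raises the level.** We claim that there are $b^*$ and $Y^*\ge2K_2$ such that the level increases whenever $b\ge b^*$ and $Y_b\ge Y^*$.

Suppose $Y_b\ge Y^*$ and let $g=\nabla F(\bar x_b)$. By (7) and (16), inequality (12) holds on every cycle of the block with $\delta=\varpi(K_2/Y^*)$. Also $|g|\ge\rho_1(Y^*\bar\ell_b)^{m-1}$. By (11) and (15), within each cycle the numbers $\hat\sigma_i-\langle g,u_i\rangle$ therefore lie in an interval of length at most
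$$\Big(K_1\phi(t_k)^{-\eta}+2K_2\,\varpi(K_2/Y^*)+\frac{K_1}{\rho_1(Y^*)^{m-1}}\Big)|g|.$$
Choose $b^*$ and $Y^*$ so that this is at most $\chi|g|/4$ for $b\ge b^*$.

Apply Lemma 1 with $\sigma_i=\langle g,u_i\rangle$, $\mu=\gamma|g|$, and $\Lambda=|g|$. It gives
$$\langle g,\theta(t_{k+1})-\theta(t_k)\rangle\le-\tfrac34\chi|g|\ell_k.$$
Summing over the block gives $D_b\ge\frac34\chi S_b$, which proves the claim.

**Step 3: Boundedness of the scaled error.** If the level stays, then $\bar\ell_{b+1}\ge e^{-\lambda}\bar\ell_b$. If it increases, then $\bar\ell_{b+1}\ge e^{-\lambda}(j_b+1)\bar\ell_b$. By (16), in both cases
$$Y_{b+1}\le e^\lambda(Y_b+K_2),\tag{17}$$
and after an increase we have the stronger bound
$$j_{b+1}Y_{b+1}=|\bar x_{b+1}|/\bar\ell_{b+1}\le e^\lambda(Y_b+K_2).\tag{18}$$

Let $b\ge b^*$. If the level stays, Step 2 and (17) give $Y_{b+1}\le e^\lambda(Y^*+K_2)$. If it increases to a value of at least $2e^\lambda$, then (18) gives $Y_{b+1}\le\max\{Y_b,K_2\}$.

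At most $b^*+2e^\lambda$ blocks fall under neither case, and (17) applies to them. Since $Y_0=|x(t_0)|$, it follows that $Y_b\le K_3$ for all $b$. By (18), the first block of every level $j\ge2$ then starts with
$$|\bar x_b|\le K_4\bar\ell_b,\qquad K_4=e^\lambda(K_3+K_2).\tag{19}$$

**Step 4: A high level is never left.** Take $\alpha$ and $C$ from Lemma 2 with $\varepsilon=\chi/8$. Set
$$K_5=\max\{\rho_2^{1/m}K_4,\,4C\},\qquad K_6=\rho_1^{-1/m}K_5.$$
Fix an integer $j^*\ge2$ so large that
$$\frac{K_1}{j^*}\le\frac\chi4,\qquad e^{-\lambda/j^*}\ge\max\Big\{\frac12,\,1-\frac\alpha{K_5}\Big\},\qquad2K_6<\frac\chi4e^{-\lambda}j^*.$$

Suppose the level reaches $j^*$. At that level, (15) gives $w_k\le\chi/4$ and $B_k\le\ell_k^{m-1}$. By (19), the first cycle has $W_k\le K_5\ell_k$. Whenever this inequality holds, Lemma 2 and (3) give
$$W_{k+1}\le\max\{K_5-\alpha,\,2C\}\,\ell_k\le K_5e^{-\lambda/j^*}\ell_k\le K_5\,j^*!/\phi(t_{k+1}).$$
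The inequality thus propagates, and $|x|\le K_6\bar\ell_b$ at both ends of every block of level $j^*$.

During such a block the optimizer moves by at most $\chi S_b/4$. By (16),
$$D_b\le2K_6\bar\ell_b+\chi S_b/4<\chi S_b/2.$$
Hence the level never exceeds $j^*$.

**Step 5: Convergence to the extremum.** On block $b$, Step 3 and (16) give
$$|x(t)|\le(K_3+K_2)j^*\bar\ell_b\le(K_3+K_2)\,j^*\,j^*!\,e^\lambda/\phi(t).$$
The bounds on the speed and the sampling rate follow from $j_b\le j^*$ and (3). The bound on $y$ follows from (7). ∎

**Remark 1.** The scores depend only on the positions at the sampling instants. Each step may therefore be traversed with a smooth speed profile, which makes $\theta$ infinitely differentiable and changes only $K$. For $h=q=0$, the theorem gives global exponential convergence at any rate $\lambda$, for every $m$, with a sampling frequency that is eventually constant.

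**Remark 2.** Theorem 1 persists if the shape $F(t,x)$ satisfies Assumption 1 uniformly in $t$ and $|\partial_tF|\le M\phi^{c_3}|x|^{m-1}$ for some $c_3<p$. In Step 2, freeze the shape at the start of the block. This perturbs each score by $O(\phi^{c_3-p})|g|$, which is absorbed by increasing $b^*$. In the descent case of Lemma 2, freeze it at the start of the cycle. This perturbs each score by $O(|g|/j)$ and the final value of $F$ by $O(\ell_k|g|/j)$, which is absorbed by increasing $j^*$.

## V. Necessity of the Feasibility Conditions

**Theorem 2.** *Let $F(x)=|x|^m$ with $m\ge2$, and let $c_2\ge c_1+h$. Suppose that (C1) or (C2) fails. Then no seeker tracks within budget on all problems satisfying Assumption 2. This holds even if the seeker knows $F$ and all exponents, and $K$ may depend on the problem.*

*If $c_2=d_2=\infty$, then even a seeker that measures $y$ continuously cannot achieve (9) on all these problems.*

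*Proof.* Suppose such a seeker exists. We write a problem as the pair $(\theta^*,J^*)$.

**Step 1: Interpolation between samples.** For a given problem, take as *nodes* the instant $t_0$ and the sampling instants. Add further nodes so that consecutive ones are between some $\delta_0>0$ and $2$ apart in $\tau$.

Fix a smooth function $\Theta$ on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$. For a locally Lipschitz $\psi$ and consecutive nodes $s<s'$, put
$$\tilde\psi(t)=\psi(s)+\big(\psi(s')-\psi(s)\big)\,\Theta\Big(\frac{t-s}{s'-s}\Big),\qquad t\in[s,s'].$$
Then $\tilde\psi$ is smooth and agrees with $\psi$ at the nodes. By (3),
$$|\dot\psi|\le A\phi^\zeta\quad\Longrightarrow\quad|\dot{\tilde\psi}|\le C_0A\phi^\zeta,\quad|\ddot{\tilde\psi}|\le C_0A\phi^{\zeta+f},\tag{20}$$
where $C_0$ depends on $\delta_0,\lambda,f,\zeta$ but not on $\psi$.

For continuous measurements, regard every instant as a node, take $\tilde\psi=\psi$, and omit all second derivatives below.

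**Step 2: The case $c_1>p$.** Let $J^*=0$ and $\dot\theta^*=\phi^{c_1}e_1$. This problem is admissible because $|\ddot\theta^*|=O(\phi^{c_1+h})$.

Over a unit interval of $\tau$, the optimizer moves by an amount $\asymp\phi^{c_1-f}$. By (9), the input moves by $O(\phi^{p-f})=O(\phi^{-1})$, and the error at both ends is $O(\phi^{-1})$. This is impossible, since $c_1-f>-1$.

**Step 3: The case $c_1\ge p$ and $c_2\ge p+f$.** This is the only other way in which (C1) can fail. Let $\theta$ be the input generated for the problem $(0,0)$, and set
$$\psi=\theta-(1+|\theta|^m)^{1/m}e_1.$$
Then $|\dot\psi|\le2|\dot\theta|\le2K\phi^p$. By (20), the problem $(\tilde\psi,-1)$ is admissible.

At each node this problem returns $-1+|\theta-\psi|^m=|\theta|^m$, exactly as $(0,0)$ does. It therefore generates the same input. Its error is at least $1$ at every node, which contradicts (9).

**Step 4: A hidden shift when (C2) fails.** Choose $\eta\in(0,1]$ such that
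$$\zeta:=f-m+\eta\le\min\{d_1,d_2-f\},$$
and define
$$\|\psi\|=|\psi(t_0)|+\sup\phi^{-\zeta}|\dot\psi|+\sup\phi^{-\zeta-f}|\ddot\psi|.$$
Every problem with a constant optimizer and $\|J^*\|\le1$ is admissible. We construct such problems $P_j=(z_j,J_j)$ inductively, starting from $P_1=(0,0)$.

Let $\theta_j$ be the input generated for $P_j$, and let $K_j$ be its constant in (9). For a node $T$, put
$$R=\frac{K_j+j}{\phi(T)},\qquad\psi(t)=F\big(\theta_j(t)-z_j\big)-F\big(\theta_j(t)-z_j-Re_1\big)\quad(t\le T),$$
and keep $\psi$ constant after $T$. For $t\le T$, both $|\theta_j(t)-z_j|$ and $R$ are at most $(K_j+j)/\phi(t)$. Hence
$$|\dot\psi|\le m(m-1)\big(|\theta_j-z_j|+R\big)^{m-2}R\,|\dot\theta_j|\le C_j\frac{\phi(t)^{\zeta+1-\eta}}{\phi(T)}\le C_j\,\phi(T)^{-\eta}\phi(t)^\zeta,$$
with $C_j$ independent of $T$. Also $\psi(t_0)=O(1/\phi(T))$. By (20), $\|\tilde\psi\|\to0$ as $T\to t_\infty$.

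Choose $T=T_j$, later than all previous choices, so that $\|\tilde\psi\|\le2^{-j}$ and $R_j:=R\le2^{-j}$. Define
$$P_{j+1}=(z_j+R_je_1,\ J_j+\tilde\psi).$$
This problem is admissible. It returns the same values as $P_j$ at all samples of $\theta_j$ up to time $T_j$.

**Step 5: Passage to the limit.** The points $z_j$ converge, and the functions $J_j$ converge in $\|\cdot\|$. The limit is an admissible problem $P_\infty=(z_\infty,J_\infty)$.

By induction and causality, every $P_i$ with $i\ge j$ returns the same values as $P_j$ at the samples of $\theta_j$ up to $T_j$. Letting $i\to\infty$ shows that $P_\infty$ does too. Thus $P_\infty$ generates the input $\theta_j$ on $[t_0,T_j]$.

All shifts point along $e_1$, so $|z_\infty-z_j|\ge R_j$. The error for $P_\infty$ consequently satisfies
$$|x(T_j)|\ge R_j-K_j/\phi(T_j)=j/\phi(T_j)\qquad\text{for every }j.$$
This contradicts (9). ∎

**Remark 3.** The hypothesis $c_2\ge c_1+h$ is used only in Step 2, where it makes motion at the full speed $\phi^{c_1}$ admissible. The drift class of [1] satisfies it when $h\le0$. The drift conditions in the last column of Table I are therefore necessary and sufficient for asymptotic and exponential rates.

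The condition on $d$ is also exact in prescribed time, since Steps 4 and 5 use constant optimizers. In that case, for $c>h$, integrating the acceleration bound shows that the class of [1] coincides with the class $c_1=c-h$, $c_2=c$. For $q>0$, the exact condition on such $c$ is then $c\le p+h$.

## VI. uES Under a Hard Speed Limit

The constant in the speed bound (9) depends on the problem. We now prescribe the speed exactly and leave the sampling rate free.

Let $v>0$ be a continuous speed limit with
$$\int_{t_0}^{t_\infty}v=\infty,\qquad\dot\phi/\phi^2=o(v).$$
Choose a partition $t_k\uparrow t_\infty$ and set $v_k=\min_{I_k}v$. Take the partition fine enough that
$$\max_{I_k}v/v_k\to1,\qquad\phi(t_{k+1})\le2\phi(t_k),\qquad\ell_k:=v_k|I_k|\le1/\phi(t_k).$$
On $I_k$, run a cycle of length $\ell_k$ with parameters $U_k,L_k$ such that $\chi_k\to1$. Then $|\dot\theta|\le v$.

**Theorem 3.** *Let Assumption 1 hold, let $\theta^*$ and $J^*$ be locally Lipschitz, and suppose that*
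$$\limsup_{t\to t_\infty}\frac{|\dot\theta^*(t)|}{v(t)}<1,\qquad\operatorname{osc}_{I_k}\dot J^*=O\big(v_k\,\phi(t_k)^{1-m}\big).\tag{21}$$
*Then $|x(t)|=O(1/\phi(t))$ from every initial condition.*

*Proof.* Write $\epsilon_k=1/\phi(t_k)$. The choice of partition gives $\sum\ell_k=\infty$ and $\epsilon_k-\epsilon_{k+1}=o(\ell_k)$.

By (21), there is an $\varepsilon>0$ with $w_k\le\chi_k-4\varepsilon$ for all large $k$, and $B_k^{1/(m-1)}=O(\epsilon_k)$. Lemma 2 gives, for some $C'$ and all large $k$,
$$W_{k+1}\le\max\{W_k-\alpha\ell_k,\ C'\epsilon_k\}.$$
Hence $Q_k=W_k-2C'\epsilon_k$ eventually satisfies
$$Q_{k+1}\le\max\{Q_k-\alpha\ell_k/2,\ 0\}.$$
Since $\sum\ell_k=\infty$, we have $Q_k\le0$ for all large $k$. Within such a cycle, $x$ moves by at most $2\epsilon_k$, which completes the proof. ∎

**Remark 4.** The threshold $1$ in (21) is exact in every dimension. An optimizer that recedes along a ray at speed $v$ is never approached, even by a seeker that knows its position. The condition $\int v=\infty$ is also necessary, since otherwise distant fixed optimizers are out of reach.

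The second condition in (21) holds if $|\dot J^*|=O(v\phi^{1-m})$. It also holds for any finite $d_2$ once the partition is fine enough. A limit on the sampling rate is thus essential in the second-derivative part of Theorem 2.

## VII. uES for Arbitrary Convex Maps

Assumption 1 excludes maps with kinks, infinitely flat maps, and maps such as $x_1^2+x_2^4$. Refining the cycles covers all convex maps of these kinds.

Choose $\bar p\ge\max\{h,\,c_1+1,\,d_1+1\}$ and $\omega\ge4$, and set
$$\epsilon_k=\frac1{\omega\phi(t_k)},\qquad v_k=\omega\phi(t_k)^{\bar p}.$$
Take a partition so fine that $\ell_k=v_k|I_k|\le\epsilon_k$, and that $\phi$ and $\phi^{\bar p}$ vary by a factor of at most two on $I_k$. Run cycles for which $\nu_k\le\epsilon_k$ and every unit vector lies within $\epsilon_k$ of $U_k$.

**Theorem 4.** *Let $F:\mathbb R^n\to\mathbb R$ be convex, with $F(0)=0<F(x)$ for $x\ne0$. Let Assumption 2 hold with $c_2=d_2=\infty$. For every $R$ there are $\omega^*$ and $H$ such that, if $\omega\ge\omega^*$ and $|x(t_0)|\le R$, then*
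$$0\le y(t)-J^*(t)\le4H/\phi(t),\qquad t\in[t_0,t_\infty).$$
*In particular, $\theta(t)-\theta^*(t)\to0$ as $t\to t_\infty$.*

*Proof.* **Step 1: Choice of constants.** Let $H\ge1$ bound $F$ on $|x|\le R$. A convex function with a unique minimizer has compact sublevel sets, so $\{F\le H\}$ lies in a ball $|x|\le\bar R$. Let $\Gamma$ be a Lipschitz constant of $F$ on $|x|\le\bar R+2$.

The choice of $\bar p$ gives $w_k\le2M\epsilon_k$ and $B_k\le4M\epsilon_k$. We take $\omega\ge2M$, so that $w_k\le1$.

Write $F_k=F(x_k)$. We prove by induction that $F_k\le H/\phi(t_k)$. This holds for $k=0$, and we assume it for some $k$. Let $K\ge8\Gamma$ be a large constant depending only on $\Gamma$, $\bar R$, and $M$.

**Step 2: Descent when $F_k\ge K\epsilon_k$.** In this case $|x_k|\ge F_k/\Gamma\ge8\ell_k$. Put $\hat x=x_k/|x_k|$, and choose $u^\circ\in U_k$ within $\epsilon_k$ of $-\hat x$.

Each point $z=x(s_{i-1})$ satisfies $|z-x_k|\le2\ell_k$. By convexity,
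$$\frac{F(z-a\hat x)-F(z)}a\le\frac{F(z-x_k)-F(z)}{|x_k|}\le\frac{4\Gamma\ell_k-F_k}{|x_k|}\le-\frac{F_k}{2\bar R}.$$
For large $K$, every step in direction $u^\circ$ therefore has
$$\Delta_i\le-\frac{F_k}{2\bar R}+\Gamma(\epsilon_k+w_k)\le-\frac{F_k}{3\bar R}.$$
All steps have $\Delta_i\le2\Gamma$. Since $\nu_k\le\epsilon_k\le1/4$, Lemma 1 gives, again for large $K$,
$$F_{k+1}\le F_k+\ell_k\Big(4M\epsilon_k-\frac{F_k}{4\bar R}+2\Gamma\epsilon_k\Big)\le\Big(1-\frac{\ell_k}{8\bar R}\Big)F_k.$$
On the other hand, $\bar p\ge h$ implies
$$\frac{\phi(t_k)}{\phi(t_{k+1})}\ge1-\lambda\int_{I_k}\phi^h\ge1-\frac{2\lambda\ell_k}\omega.$$
Hence $F_{k+1}\le H/\phi(t_{k+1})$ if $\omega\ge16\lambda\bar R$.

**Step 3: The remaining case and conclusion.** If $F_k<K\epsilon_k$, then $F_{k+1}\le(K+2\Gamma)\epsilon_k$. This is at most $H/\phi(t_{k+1})$ if $\omega\ge2(K+2\Gamma)$, and the induction is complete.

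Finally, on $I_k$ we have $F(x(t))\le F_k+2\Gamma\ell_k\le4H/\phi(t)$. ∎

**Remark 5.** If $F(x)\ge\rho|x|^m$ near the origin for some $\rho,m>0$, then Theorem 4 gives $|x|=O(\phi^{-1/m})$. For $h>0$, the input reaches the optimizer at the prescribed time without any such condition.

## VIII. Conclusion

For maps with power-type growth, the feasibility of unbiased tracking at rate $1/\phi$, with speed $O(\phi^p)$ and sampling rate $O(\phi^{p+1})$, is decided by (C1) and (C2). When these conditions hold, one design that knows nothing about the map succeeds from every initial condition. When they fail, in the setting of Theorem 2, no deterministic seeker succeeds, even with knowledge of the shape of the map.

The results are exact in their exponents and in the speed threshold of Theorem 3. The remaining constants, notably the factorial gains in (14), were chosen for a short proof and have not been tuned or tested numerically. We have not shown that the sinusoidal laws of [1] themselves attain these limits, nor that Theorem 4 can be made global.
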